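\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dyn}{\mathrm{dyn}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Signed flow polytopes with arbitrary netflow]{Signed flow polytopes with arbitrary netflow, and multiplicities in singly exponential time}
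\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corteel, Kim and M\'esz\'aros asked for a generalization of the Kostant partition function that gives the volume of the flow polytope of every signed graph with every netflow. We give such a volume formula, and a companion formula for lattice points. Both are signed sums that can have factorially many terms. We show that for the classical root systems these terms can be summed in singly exponential time. It follows that Kostant partition functions, weight multiplicities and tensor product multiplicities of semisimple Lie algebras of rank $n$ can be computed in time $2^{O(n)}$ times a polynomial in the bit length of the input. The same holds for the number of $n\times n$ contingency tables and for the volume of the $n$th Birkhoff polytope. For the multiplicities and the tables this is optimal under the Exponential Time Hypothesis.
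\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The volume of the Birkhoff polytope of $n\times n$ doubly stochastic matrices is notoriously hard to compute \cite{CR,BP,JXZZ}. While studying it, Chan, Robbins and Yuen \cite{cry} found a face whose volume is a product of Catalan numbers. This was proved by Zeilberger \cite{Z}, and recently in a combinatorial way by Shyntas \cite{Sh}. That face is a flow polytope of type $A$. M\'esz\'aros and Morales \cite{mm} introduced flow polytopes of signed graphs, among them analogues of the Chan--Robbins--Yuen polytope in types $C$ and $D$. The volumes of these analogues were determined in \cite{Z1,CKM}.

Both of the latter proofs rest on a theorem of \cite{mm}, which expresses the volume of the flow polytope $\F_G(a)$ as a \textbf{dynamic Kostant partition function} $K_G^{\dyn}$. The theorem requires the signed graph $G$ to be loopless and the netflow $a$ to be $(2,0,\ldots,0)$. Corteel, Kim and M\'esz\'aros \cite[Section 5]{CKM} asked which graphs with loops satisfy it. They also asked whether some further generalization of the Kostant partition function handles all signed graphs and all netflows. The second question includes the Birkhoff polytope itself, which is the flow polytope of a complete bipartite graph of positive edges.

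Our first result answers the second question. We attach an integer-valued partition function $K_G^w$ to each of the $(2n-1)!!$ \textbf{plain words} $w$. These are permutations in cycle notation with bars on some entries. The word $12\cdots n0$ gives $K_G^{\dyn}$. The netflow selects the words whose ascents follow the signs of its partial sums. All notation is defined in Section \ref{sec:defs}.

\begin{theorem}\label{thm:vol}
Let $G$ be a signed graph on $[n]$ with $n+d$ edges whose roots span $\R^n$. For every $a\in\R^n$,
\[
\vol\F_G(a)=\iota_G\sum_{w}\omega(w)\sum_{j_1+\cdots+j_n=d}\binom{d}{j_1,\ldots,j_n}(a^w_1)^{j_1}\cdots(a^w_n)^{j_n}\,K_G^w(m^w-j),
\]
where $w$ runs over the plain words that are special for $a$. Here $\iota_G$ is a lattice index, $\omega(w)$ is a power of $2$ up to sign, and $m^w$ is a vector of shifted indegrees.
\end{theorem}

The spanning hypothesis is no restriction; see Section \ref{sec:graphs}. On one cone of netflows a single word survives and the signs disappear. This settles the first question (Remark \ref{rem:loops}).

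\begin{corollary}\label{cor:nice}
Let $G$ be a signed graph on $[n]$ with $n+d$ edges, no half-edges, and at least one positive edge or loop. Suppose that each vertex $i\ge2$ has $d_i+1\geq 1$ incoming negative edges. If $a_2,\ldots,a_n\le0$ and $a_1+\cdots+a_n=2y>0$, then
\[
\vol\F_G(a)=\sum_{j_1+\cdots+j_n=d}\binom{d}{j_1,\ldots,j_n}y^{j_1}(-a_2)^{j_2}\cdots(-a_n)^{j_n}K_G^{\dyn}(0,d_2-j_2,\ldots,d_n-j_n).
\]
In particular $\vol\F_G(2,0,\ldots,0)=K_G^{\dyn}(0,d_2,\ldots,d_n)$, whether or not $G$ has loops.
\end{corollary}

We deduce Theorem \ref{thm:vol} from a formula for lattice points, Theorem \ref{thm:lattice}, which we prove by taking residues one variable at a time, as in \cite{BP,LZ}. Residue formulas for arbitrary netflows are not new in themselves. Szenes and Vergne \cite{SV} gave one for all vector partition functions. Baldoni, Beck, Cochet and Vergne \cite{BBCV} treated the classical root systems using nested sets. Our special words extend the special permutations used in type $A$ by Baldoni, De Loera and Vergne \cite{BDV}. Their advantage is that they can be read from left to right while remembering very little. This leads to our main result.

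\begin{theorem}\label{thm:alg}
Each of the following can be computed exactly and deterministically in time $2^{O(n)}L^{O(1)}$, where $L$ is the length of the input written in binary.
\begin{enumerate}
\item[(a)] The Kostant partition function, the weight multiplicities and the tensor product multiplicities of any complex semisimple Lie algebra of rank $n$. These include the Kostka numbers and Littlewood--Richardson coefficients of partitions with at most $n$ parts.
\item[(b)] The number of nonnegative integer $n\times n$ matrices with given row and column sums. Also the number of symmetric ones with given row sums, with the diagonal either free or zero.
\item[(c)] The Ehrhart quasi-polynomial and the volume of $\F_G(a)$, for any $a\in\Z^n$ and any complete graph $G$ on $[n]$ of type $A$, $B$, $C$ or $D$. Also those of any $n\times n$ transportation polytope with integer margins.
\end{enumerate}
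In particular, the Ehrhart polynomial and the volume of the $n$th Birkhoff polytope can be computed in time $2^{O(n)}$.
\end{theorem}

The polytopes involved have dimension of order $n^2$. A short reduction shows that the exponent has the right order.

\begin{theorem}\label{thm:eth}
Assume the Exponential Time Hypothesis. Then no algorithm running in time $2^{o(n)}L^{O(1)}$ counts $n\times n$ matrices with given row and column sums. The same is true of weight multiplicities, and of tensor product multiplicities, in each of the series $A_n$, $B_n$, $C_n$ and $D_n$.
\end{theorem}

For fixed $n$, the quantities in Theorem \ref{thm:alg} are computable in polynomial time \cite{Bar,DM}. For growing $n$, the tables and the multiplicities are \#P-hard \cite{DKM,Nar}. The algorithms of \cite{BDV,BBCV,Co} run through permutations, nested sets or Weyl groups. To our knowledge, the best dependence on $n$ that earlier methods give is $2^{O(n\log n)}$, even for the Birkhoff polytope. For instance, the method of Jiang, Xin, Zhang and Zhong \cite{JXZZ}, who computed its Ehrhart series for $n\le14$, uses $O_n(t^{n-5}+t^4)$ field operations for the $t$th dilate, and needs $t$ up to about $n^2/2$. See also \cite{new} for recent work on computing in type $A$.

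The proof of Theorem \ref{thm:alg} removes two separate factors of size $n^{O(n)}$. The first is the number of words and Weyl group elements. We remove it by recursion over subsets, in the manner of Held and Karp \cite{HK}. The second is the cost of a single residue. A quadratic substitution, the multiplicative counterpart of the one in \cite{Z1,CKM}, turns the denominator of every classical type into a Vandermonde product. A partial residue then acts only on symmetric functions of degree at most $n^2$, and these form a space of dimension $e^{O(n)}$. Partitions and symmetric functions serve as transfer states for special netflows of type $A$ in \cite{BG,GHX}. There the degree grows with the netflow, whereas here it is bounded by the number of edges.

\medskip

\textbf{The paper is organized} as follows. Section \ref{sec:defs} defines flow polytopes, words and the functions $K_G^w$. Section \ref{sec:res} expresses lattice point counts and volumes as iterated residues, and proves Theorem \ref{thm:vol} and Corollary \ref{cor:nice}. Section \ref{sec:alg} proves Theorems \ref{thm:alg} and \ref{thm:eth}. Section \ref{sec:conc} lists some open problems.

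\section{Flow polytopes of signed graphs}
\label{sec:defs}

\subsection{Signed graphs, flows and volumes}\label{sec:graphs}

We follow \cite{mm}, adding half-edges in order to cover type $B$. A \textbf{signed graph} $G$ on $[n]$ is a multiset of $N$ edges. Each edge $e$ is of one of four kinds and has a \textbf{root} $\alpha_e$:
\begin{itemize}
\item a negative edge has root $\ee_i-\ee_j$ with $i<j$, and is \textbf{incoming} at $j$;
\item a positive edge has root $\ee_i+\ee_j$ with $i<j$;
\item a loop has root $2\ee_i$;
\item a half-edge has root $\ee_i$.
\end{itemize}
Let $M_G$ be the matrix whose columns are the roots. The \textbf{flow polytope} with \textbf{netflow} $a$ is
\[
\F_G(a)=\{b\in\R^N_{\ge0}\mid M_Gb=a\}.
\]
The \textbf{Kostant partition function} $K_G(a)$ is its number of lattice points. Thus
\begin{equation}\label{eq:gf}
\sum_{a\in\Z^n}K_G(a)x^a=\prod_e(1-x^{\alpha_e})^{-1}\qquad\text{for }0<|x_1|<\cdots<|x_n|<1.
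\end{equation}

We assume that the roots span $\R^n$. If they span only a subspace $U$, add half-edges whose roots form a basis of $\R^n/U$. For $a\in U$ the new edges carry no flow, so the polytope is unchanged. For $a\notin U$ the original polytope is empty.

Put $d=N-n$. The \textbf{normalized volume} $\vol\F_G(a)$ is $d!$ times the $d$-dimensional volume, scaled so that the lattice $\Z^N\cap\ker M_G$ has covolume $1$. It is $0$ when the polytope has dimension less than $d$. We write $\iota_G$ for the index of $M_G\Z^N$ in $\Z^n$.

The \textbf{complete graph} $K_n^A$ has the roots $\ee_i-\ee_j$ for all $i<j$, and $K_n^D$ has the roots $\ee_i\pm\ee_j$. The graphs $K_n^B$ and $K_n^C$ are obtained from $K_n^D$ by adding a half-edge, respectively a loop, at each vertex.

\subsection{Special words}

Consider the letters
\[
1<2<\cdots<n<0,0'<\bar n<\cdots<\bar2<\bar1 .
\]
The letters $0$ and $0'$ are \textbf{terminal}; they are never compared with each other. The \textbf{index} of $i$ and of $\bar i$ is $i$. For any vector $a\in\R^n$ we set $a_{\bar i}=-a_i$.

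A \textbf{block} is a nonempty sequence of nonterminal letters followed by one terminal letter. A \textbf{word} is a concatenation of blocks such that each index occurs exactly once, and each block begins with the least index absent from the earlier blocks, unbarred. A word is \textbf{plain} if it does not contain $0'$. For example, $1\bar430\,250$ is a plain word for $n=5$. Let $\bl(w)$ be the number of blocks of $w$. Let $\des(w)$ be the number of nonterminal letters that are followed by a smaller letter.

Call a vector \textbf{generic} if no nonempty signed sum of distinct coordinates vanishes. Fix a generic vector $\gamma$ in the cone spanned by the roots of $G$. It serves only to break ties. Given $a\in\R^n$, put $\xi=a+\epsilon\gamma$ with $\epsilon>0$ sufficiently small. A word is \textbf{special for $a$} if each of its blocks $p_1\cdots p_kp_{k+1}$ satisfies
\begin{equation}\label{eq:special}
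p_l<p_{l+1}\quad\Longleftrightarrow\quad \xi_{p_1}+\cdots+\xi_{p_l}>0\qquad(1\le l\le k).
\end{equation}

\subsection{Dynamic Kostant partition functions}

For a graph without half-edges, the dynamic Kostant partition function of \cite{mm} has the generating series
\begin{equation}\label{eq:dyn}
\sum_cK_G^{\dyn}(c)x^c=\prod_{\alpha_e=\ee_i-\ee_j}(1-x_i/x_j)^{-1}\prod_{\alpha_e=\ee_i+\ee_j}(1-x_i-x_j)^{-1}.
\end{equation}
The second product includes the loops, with $i=j$.

Now let $G$ be arbitrary and let $w$ be a plain word. Take variables $\phi_1,\ldots,\phi_n$, with $\phi_{\bar i}=-\phi_i$. For a block $B$ with first letter $i$ and a nonterminal letter $p$ of $B$, put
\[
z_B=2\phi_i,\qquad t_p=\phi_i-\phi_p,\qquad\text{so that}\quad \phi_p=z_B/2-t_p .
\]
Note that $t_i=0$. List the $n$ nonzero forms as $s_1,\ldots,s_n$ in the order of $w$, placing $z_B$ at the terminal letter of $B$. They are coordinates on $\R^n$. Up to sign, each $\langle\alpha_e,\phi\rangle$ is one of the following:
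\begin{align*}
\phi_p-\phi_q&=t_q\Bigl(1-\frac{t_p}{t_q}\Bigr)&&\text{with $p$ before $q$ in one block,}\\
\phi_p+\phi_q&=z_B\Bigl(1-\frac{t_p+t_q}{z_B}\Bigr)&&\text{with $p,q$ in $B$, possibly equal,}\\
\phi_q&=\frac{z_{B}}2\Bigl(1-\frac{2t_q}{z_{B}}\Bigr)&&\text{with $q$ in $B$,}\\
\phi_q\pm\phi_p&=\frac{z_{B}}2\Bigl(1-\frac{2t_q\pm(2t_p-z_{B'})}{z_{B}}\Bigr)&&\text{with $q$ in $B$ and $p$ in an earlier block $B'$.}
\end{align*}
Hence $\langle\alpha_e,\phi\rangle=c_e\,s_{h(e)}(1-\ell_e)$, where $c_e\in\{\pm1,\pm\frac12\}$ and $\ell_e$ is an integer combination of the ratios $s_k/s_{h(e)}$ with $k<h(e)$. We call $h(e)$ the \textbf{head} of $e$. The \textbf{dynamic Kostant partition function of $w$} is defined by
\[
\sum_{c\in\Z^n}K_G^w(c)\,s^c=\prod_e(1+\ell_e+\ell_e^2+\cdots).
\]
It is a signed count of integer flows in which each edge carries a sequence of units into its head. The remaining notation in Theorem \ref{thm:vol} is given by
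\[
m_k^w=\#\{e\mid h(e)=k\}-1,\qquad
\langle a,\phi\rangle=\sum_ka_k^ws_k,\qquad
\omega(w)=(-1)^{\des(w)}2^{-\bl(w)}\prod_ec_e^{-1}.
\]
Explicitly, $a^w_k=-a_p$ if $s_k=t_p$, and $a^w_k$ is half the sum of the $a_p$ over $B$ if $s_k=z_B$.

\begin{example}
Let $G$ have the roots $\ee_1$, $\ee_2$ and $\ee_1+\ee_2$, and let $a_1,a_2$ be positive and distinct. The plain special words are $120$ and $10\,20$, together with $1\bar20$ when $a_1<a_2$. They contribute $0$, $a_2$ and $a_1-a_2$ to Theorem \ref{thm:vol}. The total is $\min(a_1,a_2)$, the length of the segment $\F_G(a)$.
\end{example}

\section{Lattice points and volumes via iterated residues}
\label{sec:res}

\subsection{Residues along a word}

Put $\phi_0=0$ and $\phi_{0'}=\pi\sqrt{-1}$, and let $x_p=e^{-\phi_p}$ for every letter $p$. Thus $x_{\bar i}=1/x_i$, $x_0=1$ and $x_{0'}=-1$. For a nonterminal letter $p$ and a letter $q$ that can follow it, define
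\[
R_{p,q}F=\Res_{\phi_p=\phi_q}F\,d\phi_p ,
\]
with the other variables fixed and generic. When $F$ is a rational function of $x$, this equals $-\Res_{x_p=x_q}F\,dx_p/x_p$.

A \textbf{prefix} $v$ is an initial segment of a word. It is \textbf{open} if it ends in a nonterminal letter. Its \textbf{steps} are its pairs $pq$ of consecutive letters with $p$ nonterminal. Let $R_v$ apply the operators $R_{p,q}$ for the steps of $v$, from left to right. The \textbf{free variables} of $v$ are those whose index does not occur in $v$, together with that of the last letter if $v$ is open. So $R_vF$ is a function of the free variables.

Let $y_1,\ldots,y_k$ be the differences $\phi_p-\phi_q$ for the successive steps of $v$. Together with the free variables they form a coordinate system, and $R_v=\Res_{y_k=0}\cdots\Res_{y_1=0}$. Fix the free variables. Suppose that $F=H/(\lambda_1\cdots\lambda_m)$, where $H$ is holomorphic near $y=0$ and the $\lambda_l$ are nonzero linear forms in $y$. Then $R_vF$ is an integral over a small torus with $|y_1|\ll\cdots\ll|y_k|$. Rescaling the torus does not change the integral, so
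\begin{equation}\label{eq:hom}
\text{$R_vF$ depends only on the homogeneous part of $H$ of degree $m-k$ in $y$.}
\end{equation}

For $a\in\Z^n$ put
\[
f_a=x^{-a}\prod_e(1-x^{\alpha_e})^{-1}.
\]
To \textbf{collapse} a function along $v$ means to substitute $x_p=x_q$ for the successive steps $pq$. Each $x^{\alpha_e}$ collapses to one of
\begin{equation}\label{eq:shapes}
\pm1,\qquad \pm x_i^{\pm1},\qquad x_i^{\pm2},\qquad x_i^{\pm1}x_j^{\pm1},
\end{equation}
where $x_i$ and $x_j$ are distinct free variables. Let $E_v$ be the set of edges for which the result is not constant.

\begin{lemma}\label{lem:shape}
The function $R_vf_a$ is a rational linear combination of the collapses along $v$ of functions
\[
x^{-a}\prod_{e\in E_v}(1-x^{\alpha_e})^{-k_e},\qquad k_e\ge1,\quad\sum_ek_e\le N .
\]
\end{lemma}

\begin{proof}
We use induction on the number of steps. Consider one such function and a further step $pq$, and put $y=\phi_p-\phi_q$. A factor is singular along $y=0$ only if its monomial $x^{\alpha_e}$ equals $e^{-\kappa y}$ for a nonzero integer $\kappa$. The product of these factors is a Laurent series in $y$ with rational coefficients. The order $m$ of its pole is the sum of their exponents $k_e$.

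The residue is therefore a rational combination of the derivatives of order less than $m$ of the product of the other factors, evaluated at $y=0$. The derivative of $x^{-a}$ is an integer multiple of $x^{-a}$. The derivative of $(1-x^\alpha)^{-k}$ is an integer multiple of
\[
(1-x^\alpha)^{-k-1}-(1-x^\alpha)^{-k}.
\]
So no remaining exponent decreases, and their sum increases by less than $m$. Finally, the factors whose monomial collapses to $-1$ become rational constants.
\end{proof}

\begin{theorem}\label{thm:lattice}
For every $a\in\Z^n$,
\[
K_G(a)=\sum_w(-1)^{\des(w)}R_wf_a,
\]
where $w$ runs over all words that are special for $a$.
\end{theorem}

\begin{proof}
Fix radii $0<r_1<\cdots<r_n<1$. On the torus $|x_i|=r_i$, the moduli $|x_p|$ are ordered as the letters are. For a prefix $v$, let $I_v$ be the average of $R_vf_a$ over this torus in the free variables. By Lemma \ref{lem:shape} and \eqref{eq:shapes} there are no poles on the torus. We have $I_\emptyset=K_G(a)$ by \eqref{eq:gf}, and $I_w=R_wf_a$ for a word $w$. If $v$ is neither open nor a word, then $I_v=I_{vi}$, where $i$ is the least unused index.

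Suppose that $v$ is open with last letter $p$. Let $\sigma\neq0$ be the sum of the $\xi_q$ over the letters $q$ of its unfinished block. It suffices to show that
\begin{equation}\label{eq:step}
I_v=\sum_{q>p}I_{vq}\quad\text{if }\sigma>0,\qquad\qquad I_v=-\sum_{q<p}I_{vq}\quad\text{if }\sigma<0,
\end{equation}
where $q$ runs over the terminal letters and the letters with unused index.

Fix the free variables other than $x_p$ on their circles. By \eqref{eq:shapes}, every pole of $R_vf_a$ in $x_p$, other than $0$ and $\infty$, is one of the distinct points $x_q$. Since $\epsilon$ is small, we can write $\xi=a+\sum_e\epsilon_e\alpha_e$ with $0\le\epsilon_e\le1$. As $x_p$ tends to $0$ or $\infty$, the collapsed factors satisfy
\[
|1-x^{\alpha_e}|^{-k_e}=O\bigl(|x^{\alpha_e}|^{-\epsilon_e}\bigr)\qquad(e\in E_v),
\]
because $k_e\ge1$. Also $|x^{\alpha_e}|=1$ for $e\notin E_v$. Lemma \ref{lem:shape} now gives $R_vf_a=O(|x_p|^{-\sigma})$.

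If $\sigma>0$, the form $R_vf_a\,dx_p/x_p$ is regular at $\infty$. The average over $x_p$ is then minus the sum of its residues outside the circle. If $\sigma<0$, the form is regular at $0$, and the average is the sum of its residues inside the circle. The residue at $x_q$ is $-R_{vq}f_a$. Averaging over the other variables proves \eqref{eq:step}.
\end{proof}

For a word $w$, let $\chi_w(a)$ be the product of $(-1)^{a_i}$ over the indices $i$ in blocks that end in $0'$. Near $y=0$, the monomial $x^{-a}$ is $\chi_w(a)$ times the exponential of a bilinear form in $a$ and $y$. Each factor $1-x^{\alpha_e}$ is a unit, or a unit times a linear form in $y$. Hence \eqref{eq:hom} gives
\begin{equation}\label{eq:quasi}
R_wf_a=\chi_w(a)P_w(a),\qquad\text{where $P_w$ is a polynomial of degree at most $d$.}
\end{equation}
If $w$ is plain, the homogeneous part of $P_w$ of degree $d$ is
\[
V_w(a)=R_w\,\frac{e^{\langle a,\phi\rangle}}{\prod_e\langle\alpha_e,\phi\rangle}.
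\]

\subsection{The proofs of Theorem \ref{thm:vol} and Corollary \ref{cor:nice}}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
The function $V(a)=\vol\F_G(a)/(d!\,\iota_G)$ is the density of the image under $M_G$ of Lebesgue measure on $\R^N_{\ge0}$. Let $\mathcal C$ be a connected component of the set of generic vectors. All points of $\mathcal C$ have the same special words. For a continuous function $\psi$ with compact support in $\mathcal C$, Riemann sums give
\[
t^{-N}\sum_{a\in\Z^n}K_G(a)\psi(a/t)=t^{-N}\sum_{b\in\Z_{\ge0}^N}\psi(M_Gb/t)\longrightarrow\int\psi V\qquad(t\to\infty).
\]
Insert Theorem \ref{thm:lattice} and \eqref{eq:quasi} on the left. A word that is not plain contributes $0$ in the limit, since $\chi_w$ is a nontrivial character of $(\Z/2\Z)^n$. Therefore
\begin{equation}\label{eq:V}
V=\sum_{w\text{ plain and special}}(-1)^{\des(w)}V_w
\end{equation}
almost everywhere on $\mathcal C$.

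Now let $a$ be arbitrary, and let $\mathcal C$ be the component containing $a+\epsilon\gamma$. For $b\in\R^N_{\ge0}$, the polytope $\F_G(a+M_Gb)$ is a translate of $\{b'\mid M_Gb'=a,\ b'\ge-b\}$. This set shrinks to $\F_G(a)$ as $b\to0$, so $V(a+M_Gb)\to V(a)$. We can let $b\to0$ through vectors for which $a+M_Gb$ lies in $\mathcal C$ and satisfies \eqref{eq:V}. Thus \eqref{eq:V} holds at $a$.

It remains to evaluate $V_w$. Each $s_k$ is $y_k$ plus a sum of earlier $y$'s, multiplied by $2$ if $s_k$ is one of the $z_B$. This triangular change of variables has Jacobian $2^{\bl(w)}$. It takes the torus $|y_1|\ll\cdots\ll|y_n|$ to one that can be deformed, away from the poles, to $|s_1|\ll\cdots\ll|s_n|$. Hence
\begin{align*}
(-1)^{\des(w)}V_w(a)&=\omega(w)\,[s^{m^w}]\ e^{\sum_ka^w_ks_k}\prod_e(1-\ell_e)^{-1}\\
&=\omega(w)\sum_j\prod_k\frac{(a_k^w)^{j_k}}{j_k!}\,K_G^w(m^w-j).
\end{align*}
Each $\ell_e$ has degree $0$ and the entries of $m^w$ sum to $d$. So only the terms with $j_1+\cdots+j_n=d$ occur.
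\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nice}]
Following incoming edges backwards shows that each $\ee_1-\ee_i$ is a sum of roots of $G$. Since $G$ has a positive edge or a loop, its roots generate the lattice of integer vectors with even sum. So they span $\R^n$, and $\iota_G=2$. Choose $\gamma$ close to $\sum_{i\ge2}(\ee_1-\ee_i)$. Then $\xi_i<0$ for $i\ge2$, and $\xi_1+\cdots+\xi_n>0$.

Every partial sum in the first block of a word is now positive. In a special word this block is therefore increasing, and so it has no barred letter. A second block would begin with the least unused index $i$. As $\xi_i<0$, a smaller letter would have to follow, and none is available. Thus $w=12\cdots n0$ is the only plain special word.

For this word $s=(t_2,\ldots,t_n,z_B)$ and $a^w=(-a_2,\ldots,-a_n,y)$. All $c_e$ equal $1$, so $\omega(w)=1/2$. The entry of $m^w$ at $t_i$ is $d_i$. Setting $z_B=1$ and $t_i=x_i$ turns $\prod_e(1-\ell_e)^{-1}$ into the coefficient of $x_1^0$ in \eqref{eq:dyn}. The result follows from Theorem \ref{thm:vol}.
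\end{proof}

\begin{remark}\label{rem:loops}
Let $G$ have no half-edges, and suppose that $\F_G(2,0,\ldots,0)$ is nonempty. If a vertex $i\ge2$ has no incoming edge, then $d_i=-1$ and $K_G^{\dyn}(0,d_2,\ldots,d_n)=0$. So this number is the normalized volume of the polytope in its own dimension exactly when every vertex $i\geq2$ has an incoming edge and that dimension is $N-n$. Loops play no role. The counterexample printed in \cite[Section 2.3]{CKM} has an isolated vertex; when that vertex is deleted, both sides equal $4$. Corollary \ref{cor:nice} can also be obtained by integrating the type $A$ Lidskii formula \cite{BV} over the flows on the positive edges and loops.
\end{remark}

\section{Proofs of Theorems \ref{thm:alg} and \ref{thm:eth}}
\label{sec:alg}

In Sections \ref{sec:moments} and \ref{sec:sum}, $G$ is one of $K_n^B$, $K_n^C$, $K_n^D$ with $n\ge2$. Thus $N\le n^2$. We take $\gamma=(2^{-1},\ldots,2^{-n})$. This vector is generic, and it lies in the cone of the roots because
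\[
2(n-1)\gamma=\sum_{i<j}\bigl((\gamma_i-\gamma_j)(\ee_i-\ee_j)+(\gamma_i+\gamma_j)(\ee_i+\ee_j)\bigr).
\]
A block begins with its least index, unbarred, so the partial sums of $\gamma$ along it are positive. For an open prefix, let $A$ be the sum of the $a_p$ over its unfinished block. Rule \eqref{eq:special} becomes:
\begin{equation}\label{eq:rule}
\text{the next letter is larger than the last one if and only if }A\ge0 .
\end{equation}

\subsection{Moments of a prefix}\label{sec:moments}

Put $u_p=x_p+1/x_p$. Then $u_{\bar i}=u_i$, $u_0=2$ and $u_{0'}=-2$. The identity
\[
(1-x_i/x_j)(1-x_ix_j)=x_i(u_i-u_j)
\]
shows that $f_a=f_{[n]}$, where for $S\subseteq[n]$ we define
\[
f_S=\prod_{i\in S}g_i\prod_{\substack{i,j\in S\\ i<j}}(u_i-u_j)^{-1},\qquad g_i=x_i^{-a_i-(n-i)}g(x_i).
\]
Here $g(x)$ is $(1-x)^{-1}$ in type $B$, $(1-x^2)^{-1}$ in type $C$, and $1$ in type $D$.

Let $v$ be a prefix and $S$ the set of its indices. Write $S=S_*\sqcup S_0\sqcup S_{0'}$, according to whether an index lies in the unfinished block, a block ending in $0$, or a block ending in $0'$. If $v$ is open with last letter $p$, put $z=x_p$ and $u_*=u_p$. For $i\in S_c$, the function $u_i$ collapses to $u_c$.

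Let $\Lambda$ be the polynomial ring over $\mathbb Q$ in indeterminates $P_k^c$ of degree $k$, for $k\ge1$ and $c\in\{*,0,0'\}$. For $Q\in\Lambda$, let $Q_v$ be the result of substituting
\[
P_k^c=\sum_{i\in S_c}(u_i-u_c)^k .
\]
Define the \textbf{moment}
\[
\mu_v(Q)=R_v(f_SQ_v).
\]
It is a function of $z$ if $v$ is open, and a number otherwise. It depends only on those $a_i$ with $i\in S$. We extend $\mu_v$ linearly over functions of the free variables of $v$. For a word $w$ we have $\mu_w(1)=R_wf_a$.

Let $\B$ be the set of monomials of $\Lambda$ of degree at most $n^2$. The \textbf{moment vector} of $v$ is $(\mu_v(Q))_{Q\in\B}$.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item[(a)] We have $|\B|\le e^{6n}$.
\item[(b)] Fix generic values of the free variables of $v$. If $H$ is holomorphic and vanishes to order greater than $n^2$ at $y=0$, then $R_v(f_SH)=0$.
\item[(c)] Let $Q\in\B$. If $v$ is not open, then $\mu_v(Q)$ is rational. If $v$ is open, then
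\[
\mu_v(Q)=z^{-A}(1-z^2)^{-n^2}\sum_{k=-2n^2}^{4n^2}\beta_kz^k\qquad\text{with }\beta_k\in\mathbb Q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have
\[
\log\prod_{k\ge1}(1-e^{-k/n})^{-1}=\sum_{m\ge1}\frac1{m(e^{m/n}-1)}\le\frac{\pi^2n}6 .
\]
Each monomial $Q\in\B$ satisfies $1\le e^{n}e^{-\deg Q/n}$. Summing over all monomials of $\Lambda$ gives $|\B|\le e^{n+\pi^2n/2}\le e^{6n}$.

(b) The function $f_S$ is a monomial times $\prod(1-x^{\alpha})^{-1}$, taken over the roots supported on $S$. Near $y=0$ it is therefore a holomorphic function divided by at most $n^2$ linear forms. Apply \eqref{eq:hom}.

(c) The monomial just mentioned differs from $\prod_{i\in S}x_i^{-a_i}$ by a monomial whose exponents have absolute sum at most $n^2$. The exponents of each monomial of $Q_v$ also have absolute sum at most $n^2$. Apply Lemma \ref{lem:shape} term by term, to the subgraph induced on $S$. If $v$ is not open, we obtain a rational number. If $v$ is open, we obtain a rational combination of terms $z^{-A+k}$ with $|k|\le2n^2$, each multiplied by at most $n^2$ factors $(1\pm z^{\pm1})^{-1}$ or $(1-z^{\pm2})^{-1}$. Each such factor is a polynomial of degree at most $2$ divided by $1-z^2$.
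\end{proof}

We store the moments of an open prefix by their coefficients $\beta_k$, keeping $z^{-A}$ symbolic. A moment vector then consists of $2^{O(n)}$ numbers, however large the netflow is. The next lemma says that these numbers are all we need to know about the residues taken so far.

\begin{lemma}\label{lem:transfer}
Let $v$ and $vq$ be prefixes. The moment vector of $vq$ is the image of that of $v$ under a linear map. This map depends only on $S_*,S_0,S_{0'}$ and $q$, on $A$ if $v$ is open, and on $a_q$ if $q$ is nonterminal. It can be applied with $2^{O(n)}$ arithmetic operations. The only divisions are by positive integers at most $Cn^2$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
If $v$ is open, put
\[
T_k=\sum_{l=0}^k\binom kl(u_*-u_q)^{k-l}P_l^*,\qquad\text{where }P_0^*=|S_*|.
\]
Otherwise put $T_k=0$. In both cases $(T_k)_v=\sum_{i\in S_*}(u_i-u_q)^k$. We define a ring homomorphism $\tau$ and a power series $\Gamma$ in the $P_k^c$, with coefficients depending on the free variables of $v$.

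If $q$ is terminal, let $\tau$ send $P_k^q$ to $P_k^q+T_k$ and $P_k^*$ to $0$, and fix the other indeterminates. Let $\Gamma=1$.

If $q$ is nonterminal with index $j$, let $\tau$ send $P_k^*$ to $T_k$ and fix the other indeterminates. Let
\[
\Gamma=(-1)^{\#\{i\in S\,\mid\, i<j\}}\,g_j\prod_{c:\,S_c\ne\emptyset}(u_q-u_c)^{-|S_c|}\exp\Bigl(\sum_{k\ge1}\frac{P_k^c}{k\,(u_q-u_c)^k}\Bigr).
\]
The factor indexed by $c$ is the Taylor expansion of $\prod_{i\in S_c}(u_q-u_i)^{-1}$ about $u_i=u_c$. So for generic values of the free variables, $\Gamma_v$ converges near $y=0$ to $f_{S\cup\{j\}}/f_S$.

Let $S'$ be the set of indices of $vq$. In both cases $Q_{vq}=(\tau Q)_v$, and therefore
\[
f_{S'}Q_{vq}=f_S\,(\Gamma\,\tau Q)_v .
\]
By Lemma \ref{lem:moments}(b), the part of $\Gamma\,\tau Q$ of degree greater than $n^2$ contributes nothing under $R_v$. Writing $[\,\cdot\,]$ for truncation to degree at most $n^2$, we obtain
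\begin{equation}\label{eq:transfer}
\mu_{vq}(Q)=R_{p,q}\,\mu_v\bigl([\Gamma\,\tau Q]\bigr).
\end{equation}
Here $p$ is the last letter of $v$, and $R_{p,q}$ is omitted if $v$ is not open. This is the required linear map.

We now count operations. Put $z'=x_q$, and keep the factors $z^{-A}$ and $(z')^{-a_q}$ symbolic. For $Q\in\B$, computing $[\Gamma\,\tau Q]$ takes $n^{O(1)}$ products of truncated series, each with at most $|\B|$ terms. The coefficients are rational functions of $z$ and $z'$ of degree $O(n^2)$. If $q$ is nonterminal, their denominators are products of
\[
z,\quad z',\quad 1\pm z',\quad z-z',\quad 1-zz'.
\]
If $q$ is terminal, they are Laurent polynomials in $z$. The moments of $v$ contribute the further denominator $(1-z^2)^{n^2}$.

To apply $R_{p,q}$, substitute $z=z'(1+\delta)$ and expand in $\delta$ to order $O(n^2)$. The factor $z^{-A}$ enters only through $(z')^{-A}$ and the binomial coefficients $\binom{-A}k$ with $k=O(n^2)$. If $q$ is terminal, the result is a number. Otherwise its denominator is a product of powers of $z'$ and $1\pm z'$, and exact division by a monic polynomial brings it to the form of Lemma \ref{lem:moments}(c). The total cost is $(n|\B|)^{O(1)}=2^{O(n)}$ operations. The only divisions of numbers are by $2$ and by the integers that occur in the exponential series and the binomial coefficients.
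\end{proof}

\subsection{Summing over words and Weyl groups}\label{sec:sum}

A \textbf{signed permutation} $\sigma$ assigns a nonterminal letter $\sigma(j)$ to each $j\in[n]$, using each index once. We let $\sigma(\bar j)$ be $\sigma(j)$ with its bar switched. For $\lambda\in\R^n$, let $\lambda\circ\sigma$ be the vector with coordinates $\lambda_{\sigma(j)}$. A \textbf{local weight} is a function
\[
\theta(\sigma)=\sgn(\sigma)\prod_{j=1}^n\theta(j,\sigma(j)),
\]
where $\sgn(\sigma)$ is the sign of the underlying permutation and the numbers $\theta(j,q)\in\{0,1,-1\}$ are given.

\begin{proposition}\label{prop:sum}
Let $r\le2$. Let $\theta_1,\ldots,\theta_r$ be local weights, and let $\kappa,\lambda^1,\ldots,\lambda^r\in\frac12\Z^n$ be such that all the arguments of $K_G$ below are integral. Then
\begin{equation}\label{eq:bigsum}
\sum_{\sigma_1,\ldots,\sigma_r}\theta_1(\sigma_1)\cdots\theta_r(\sigma_r)\,K_G\bigl(\kappa+\lambda^1\circ\sigma_1+\cdots+\lambda^r\circ\sigma_r\bigr)
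\end{equation}
can be computed in time $2^{O(n)}L^{O(1)}$.
\end{proposition}

\begin{proof}
Expand each term by Theorem \ref{thm:lattice}. We build the word letter by letter, and choose the values $\sigma_h(j)$ at the moment when the index $j$ is used. These values determine
\[
a_j=\kappa_j+\sum_h\lambda^h_{\sigma_h(j)}.
\]
A \textbf{history} consists of a prefix $v$ and the values $\sigma_h(j)$ for $j\in S$, such that all steps of $v$ obey \eqref{eq:rule}. It determines the moment vector of $v$.

The \textbf{weight} of a history is a product accumulated as it is built. Each step to a smaller letter contributes $-1$. A choice $\sigma_h(j)=q$, where $q$ has index $k$, contributes $(-1)^{\nu}\theta_h(j,q)$. Here $\nu$ is the number of previously used indices greater than $j$, plus the number of previous values of $\sigma_h$ with index greater than $k$. Modulo $2$, this is the number of new inversions of $\sigma_h$. A complete history therefore has weight $(-1)^{\des(w)}\prod_h\theta_h(\sigma_h)$. So \eqref{eq:bigsum} is the weighted sum of $\mu_w(1)$ over the complete histories.

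The \textbf{state} of a history records:
\begin{itemize}
\item the sets $S_0$ and $S_{0'}$, the set $U$ of letters in the unfinished block, and the last letter;
\item for each $h$, the set of indices of the values of $\sigma_h$ chosen so far, and the set of letters $\sigma_h(U)$.
\end{itemize}
There are at most $(2n+3)\,5^n4^{rn}$ states. The state determines $S_*$ and
\[
A=\sum_{q\in U}\kappa_q+\sum_h\sum_{q\in\sigma_h(U)}\lambda^h_q .
\]
Hence it determines which extensions by one letter obey \eqref{eq:rule}. There are $n^{O(1)}$ of them. For each extension, the state also determines the new state, the new factor of the weight, and the linear map of Lemma \ref{lem:transfer}.

For each state we store the weighted sum of the moment vectors of its histories. The empty history has $\mu_\emptyset(1)=1$, and its other moments are $0$. Every extension increases $|S|$ or finishes a block. So we may process the states in order of $|S|$, with open states first for each value of $|S|$. By linearity, the sum stored at a state is obtained from those at its predecessors by Lemma \ref{lem:transfer}. This evaluates \eqref{eq:bigsum} with $2^{O(n)}$ arithmetic operations.

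It remains to control the size of the numbers. Every root has inner product at least $1$ with $(n,\ldots,1)$, so $K_G(a)\le(1+n\|a\|_1)^{n^2}$. Thus \eqref{eq:bigsum} is an integer of absolute value less than $2^{b}$, for an explicit $b$ polynomial in $n$ and $L$. Put
\[
M=1+\bigl((Cn^2)!\bigr)^{b+1},
\]
taking $C$ to be a positive integer. All the divisors in Lemma \ref{lem:transfer} are units modulo $M$. We may therefore compute the stored coefficients modulo $M$, keeping only the integers $a_j$ and $A$ exactly. Each operation then takes time polynomial in $n$ and $L$. Since $M>2^{b+1}$, the final residue determines the answer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
(a) Each of the three quantities is a product over the simple factors of the Lie algebra, so we may assume that it is simple. Let $W$ be its Weyl group, $K$ its Kostant partition function, and $\rho$ the half-sum of its positive roots. By the formulas of Kostant and Steinberg \cite[Section 24]{Hum}, the multiplicity of the weight $\mu$ in $V_\lambda$ and the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$ are
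\begin{gather*}
\sum_{\sigma\in W}\det(\sigma)\,K\bigl(\sigma(\lambda+\rho)-\mu-\rho\bigr),\\
\sum_{\sigma,\sigma'\in W}\det(\sigma\sigma')\,K\bigl(\sigma(\lambda+\rho)+\sigma'(\mu+\rho)-\nu-2\rho\bigr).
\end{gather*}
In the five exceptional types, $W$ and the dimensions of the polytopes are bounded. Barvinok's algorithm \cite{Bar} then evaluates everything in polynomial time.

In the classical types we may assume that $\lambda-\mu$, respectively $\lambda+\mu-\nu$, lies in the root lattice, since otherwise the multiplicity is $0$. In types $B$, $C$ and $D$ every weight lies in $\Z^n$ or in $(\frac12+\Z)^n$. Signed permutations preserve its class modulo $\Z^n$, so all the arguments of $K$ are integral.

In types $B$ and $C$, the function $\det(\sigma)$ is the local weight with $\theta(j,q)=-1$ for barred $q$ and $\theta(j,q)=1$ otherwise. In type $D$, the function equal to $\det(\sigma)$ on $W$ and to $0$ off $W$ is the average of this local weight and the one with all $\theta(j,q)=1$.

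In type $A$ we use integral weights of $\mathfrak{gl}_n$, with $\rho=(n-1,\ldots,0)$. We take $\theta(j,q)=0$ for barred $q$ and $\theta(j,q)=1$ otherwise. The arguments that occur have coordinate sum $0$. For these $K$ agrees with the partition function of $K_n^D$, because the positive edges can carry no flow.

So in every classical type Proposition \ref{prop:sum} applies, with $r=0,1,2$ for the three quantities.

(b) Let $\delta=(m-1,\ldots,0)$. The Vandermonde identity reads
\[
\prod_{1\le i<j\le m}(1-x_i/x_j)=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,x^{\delta-\delta\circ\sigma}.
\]
Multiplying \eqref{eq:gf} by such a product deletes a clique of negative edges. Take $m=2n$, and delete from $K_{2n}^A$ the cliques on the first $n$ and on the last $n$ vertices. The number of matrices with row sums $r$ and column sums $c$, of equal total, is then
\[
\sum_{\sigma\in\mathfrak S_n\times\mathfrak S_n}\sgn(\sigma)\,K_{K_{2n}^D}\bigl((r,-c)-\delta+\delta\circ\sigma\bigr).
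\]
Next take $m=n$, and delete all negative edges from $G=K_n^B$ or $G=K_n^D$. The number of symmetric matrices with row sums $r$ and with free, respectively zero, diagonal is
\[
\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,K_G(r-\delta+\delta\circ\sigma).
\]
Both sums have the form \eqref{eq:bigsum}, with the restriction on $\sigma$ imposed by zeros of the local weight.

(c) Each of these polytopes is a flow polytope $\F_G(a)$ with $d\le n^2$. The vectors $ta$ with $t\ge1$ all have the same special words. By Theorem \ref{thm:lattice} and \eqref{eq:quasi}, the function $t\mapsto K_G(ta)$ is a polynomial of degree at most $n^2$ on each parity class. Compute it for $1\le t\le2n^2+2$ by (a) or (b), and interpolate. The leading term for even $t$ gives the dimension and the volume.
\end{proof}

\subsection{The lower bound}

The next argument follows the \#P-hardness proofs in \cite{DKM,Nar}, which also use matrices and partitions with two rows.

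\begin{proof}[Proof of Theorem \ref{thm:eth}]
The Exponential Time Hypothesis states that there is an $\eta>0$ such that 3-SAT with $n$ variables cannot be solved in time $O(2^{\eta n})$. By the sparsification lemma \cite{IPZ} and the standard reduction from 3-SAT, it implies that Subset Sum with $n$ positive integers of $O(n)$ bits cannot be solved in time $2^{o(n)}$.

Let $c_1,\ldots,c_n$ be such integers, with target $s\le\sum_jc_j$. We test each cardinality $k$ separately. Put $M=1+\sum_jc_j$, and replace $c_j$ by $c_j+M$ and $s$ by $s+kM$. The solutions of the new instance are the solutions of the old one with $k$ elements.

Put $\mu_j=c_j-1$. Let $T(r)$ be the number of $2\times n$ nonnegative integer matrices with column sums $\mu$ and first row sum $r$. Then
\[
(1-q)^{n-1}\sum_r\bigl(T(r)-T(r-1)\bigr)q^r=\prod_{j=1}^n(1-q^{c_j}).
\]
The coefficient of $q^s$ on the right is $(-1)^k$ times the number of solutions. So $n$ of the differences $T(r)-T(r-1)$ decide the instance. Adding zero rows proves the claim for matrices.

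For $0\le r\le|\mu|/2$, the Jacobi--Trudi identity shows that $T(r)-T(r-1)$ is the Kostka number $K_{\lambda\mu}$ with $\lambda=(|\mu|-r,r)$. The symmetry $T(r)=T(|\mu|-r)$ shows that every other difference is zero or the negative of one of these. Moreover $K_{\lambda\mu}$ is the Littlewood--Richardson coefficient $c^\nu_{\kappa\lambda}$, where $\nu_i=\mu_i+\cdots+\mu_n$ and $\kappa_i=\nu_i-\mu_i$. Indeed, the rows of $\nu/\kappa$ share no column. This proves the claim in type $A$.

Finally, regard these vectors as weights of type $B_n$, $C_n$ or $D_n$. The weight spaces of $V_\lambda$ with coordinate sum $|\lambda|$ form the irreducible $\mathfrak{gl}_n$-module with highest weight $\lambda$. They are annihilated by the positive root spaces outside $\mathfrak{gl}_n$. Since $|\mu|=|\lambda|$ and $|\nu|=|\kappa|+|\lambda|$, both multiplicities are the same as for $\mathfrak{gl}_n$.
\end{proof}

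\section{Conclusion}
\label{sec:conc}

Theorem \ref{thm:vol} expresses the volume of every signed flow polytope through dynamic Kostant partition functions, but in general it has signs. A formula of comparable simplicity without signs would include one for the Birkhoff polytope, and we do not have one.

Theorems \ref{thm:alg} and \ref{thm:eth} determine, under the Exponential Time Hypothesis, how the cost of computing multiplicities grows with the rank, up to the constant in the exponent. Our constant is large and we have not implemented the algorithm. It would be useful to know whether a tuned version can extend the tables of \cite{JXZZ}.

Two further questions remain. Lemma \ref{lem:transfer} uses the symmetry of the complete graph. Can $K_G(a)$ be computed in time $2^{O(n)}L^{O(1)}$ for every signed graph $G$ on $[n]$ without multiple edges? Also, Theorem \ref{thm:eth} uses unequal margins, so it says nothing about the Birkhoff polytope. Can its volume be computed in time $2^{o(n)}$?

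\end{document}
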